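\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{A short proof of the Composition--Diamond lemma\\
for Lie algebras over a commutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Composition--Diamond lemma of Bokut, Chen and Chen for free Lie algebras over a polynomial ring. The original proof rests on a long rewriting induction with the Jacobi identity. We replace that induction by a dimension count, based on the fact that every nonempty word is a rotation of a power of a Lyndon word. First powers give the normal words, and higher powers account for the multiplication compositions. Only textbook facts about Lyndon words are used.
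\end{abstract}

\section{Introduction}

\paragraph{Known results.}
Shirshov \cite{Sh62} proved the Composition--Diamond lemma for Lie algebras over a field. Mikhalev and Zolotykh \cite{MZ} proved it for associative algebras over a polynomial ring $k[Y]$. Bokut, Yuqun Chen and Yongshan Chen \cite[Theorem 3.12]{BCC} proved it for Lie algebras over $k[Y]$. Their theorem gives a Gr\"obner--Shirshov theory for Lie algebras over any commutative $k$-algebra.

Over a field there is a shortcut: a set of monic Lie polynomials is a Lie Gr\"obner--Shirshov basis if and only if it is an associative one (\cite{BM}; see also \cite[\S5]{BC}). Over $k[Y]$ this fails, because a Lie algebra need not embed in its enveloping algebra \cite{Sh53,Ca}.

The only proof over $k[Y]$ known to us is the original one. It introduces \emph{quasi-normal} words and rewrites them as normal words by a double induction with nested cases \cite[Lemma 3.8]{BCC}. Two more inductions show that normal words span the ideal and control substitution into them \cite[Lemmas 3.9, 3.10]{BCC}. Of the spanning statement, the survey \cite[\S2.1]{BCS} says: ``The proof is not easy.'' The argument also imports a double bracketing lemma, due to Kukin and refined by Chibrikov (\cite[Lemma 2.11.15]{BK}, \cite[\S2]{Ch}).

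\paragraph{What is new.}
We prove the same theorem, with the same compositions, in every characteristic and with no finiteness assumptions. We replace each relation by a new letter and compare Lie consequences of the relations in a free associative algebra \emph{before} substituting the relations back. The new ingredient is Lemma~\ref{lem:count}, which describes these formal consequences, together with their filtration, by counting words.

This makes quasi-normal words and all three inductions unnecessary. The Jacobi identity is used once, to see that left-normed brackets span an ideal. The double bracketing lemma is proved in a few lines (Lemma~\ref{lem:good}). We use no lemma of \cite{BCC}, no other diamond lemma, and no form of the Poincar\'e--Birkhoff--Witt theorem.

\paragraph{Borrowed ideas.}
Introducing a symbol for each relation and choosing a representation of least weight is standard in Gr\"obner theory; see \cite[Ch.~15]{Ei}, and compare \cite{Be}. Merging adjacent Lyndon words, as in Lemma~\ref{lem:good}, is the usual way to obtain the Lyndon factorization \cite{Lo}. The cancellations for coprime or trivial leading coefficients, and the two easy implications of the theorem, follow the same ideas as \cite{BCC}.

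\section{The statement}

Let $k$ be a field and let $X,Y$ be well-ordered sets. Write $X^*$ for the free monoid on $X$ and $[Y]$ for the free commutative monoid on $Y$. As in \cite{BCC}, the free Lie algebra $L=\mathrm{Lie}_{k[Y]}(X)$ is regarded as the Lie $k[Y]$-subalgebra of $A=k[Y]\langle X\rangle$ generated by $X$. Long brackets are left-normed: $[p,q,r]=[[p,q],r]$.

The monomials $w=w^Yw^X$, with $w^Y\in[Y]$ and $w^X\in X^*$, form a $k$-basis of $A$. The order $\prec$ compares first the $X$-parts and then the $Y$-parts, each by degree and then lexicographically. It is a well-order, preserved by multiplication on either side. The greatest monomial of $f\ne0$ is denoted $\bar f$, and $f$ is \emph{monic} if $\bar f$ has coefficient $1\in k$.

\paragraph{Lyndon words.}
Let $>$ be the lexicographic order on $X^*$ in which a proper prefix of a word is \emph{greater} than the word. A nonempty word $v$ is \emph{Lyndon} (or Lyndon--Shirshov) if $v>qp$ whenever $v=pq$ with $p,q$ nonempty. We use the following textbook facts \cite[\S5.1]{Lo}, stated there for the opposite order.
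\begin{itemize}
\item[(W1)] A nonempty word is Lyndon if and only if it is greater than each of its nonempty proper suffixes.
\item[(W2)] If $u>v$ are Lyndon, then $uv$ is Lyndon.
\item[(W3)] Every word is uniquely a product $c_1\cdots c_n$ of Lyndon words with $c_1\le\dots\le c_n$. If $pq$ is Lyndon and $q$ is its longest proper Lyndon suffix, then $p$ is Lyndon.
\end{itemize}
Fact (W3) is needed only for the definitions. We also use a standard consequence of (W1).
\begin{itemize}
\item[(W4)] If two occurrences of Lyndon words in a word share a position, their union is Lyndon.
\end{itemize}
Indeed, unless one contains the other, they are $pq$ and $qr$ with $p,q,r$ nonempty. For a nonempty proper suffix $t$ of $pq$, the inequality $pq>t$ is decided by a difference of letters, so $pqr>tr$. In particular $pqr>qr$, and $qr$ exceeds all the remaining nonempty suffixes.

Finally, $\bar f^X$ is Lyndon for every nonzero $f\in L$. This is classical \cite{Sh58}, and is also recovered in Section~\ref{sec:proof}.

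\paragraph{Normal words.}
Call a bracketing of a sequence of words \emph{good} if each sub-bracket, including each single entry and the whole, spells a Lyndon word. The \emph{standard bracketing} $[v]$ of a Lyndon word is given by $[x]=x$ for $x\in X$ and $[pq]=[[p],[q]]$, with $p,q$ as in (W3). It is a good bracketing of the letters of $v$.

Let $u$ and $v=aub$ be Lyndon. The smallest sub-bracket of $[v]$ containing this occurrence of $u$ has the form $[uc]$. (If it is $[[p],[q]]$, then by (W4) the union of $u$ and $q$ is a Lyndon suffix of $pq$ longer than $q$, so it is all of $pq$.) Factor $c=c_1\cdots c_n$ as in (W3). Shirshov's \emph{special bracketing} \cite{Sh58} replaces $[uc]$ by $[u,[c_1],\dots,[c_n]]$, with $u$ treated as a single entry. It is good: we have $uc_1\cdots c_{j-1}>uc>c_n\ge c_j$, so each $uc_1\cdots c_j$ is Lyndon by (W2) and induction. Goodness is all that we shall use about these bracketings.

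If $s\in L$ is monic and $a\bar s^Xb$ is Lyndon, the \emph{normal word} $[asb]\in L$ is obtained by putting $s$ in the place of $u=\bar s^X$ in the special bracketing.

\paragraph{Compositions.}
Let $S\subset L$ be a set of monic elements, and let $\Id(S)$ be the $k[Y]$-ideal of $L$ that it generates. Take $f,g\in S$, possibly equal, and a Lyndon word $v=a\bar f^Xb=c\bar g^Xd$. Put $\lambda=\lcm(\bar f^Y,\bar g^Y)$. The element
\begin{equation}\label{eq:comp}
\frac{\lambda}{\bar f^Y}\,[afb]-\frac{\lambda}{\bar g^Y}\,[cgd]
\end{equation}
is a \emph{composition at} $w=\lambda v$ in the following two situations.
\begin{itemize}
\item[(C1)] The two occurrences share a position and together cover $v$ (\emph{inclusion} and \emph{intersection} compositions).
\item[(C2)] The two occurrences are disjoint and $\gcd(\bar f^Y,\bar g^Y)\ne1$ (\emph{external} compositions).
\end{itemize}
There is one more kind.
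\begin{itemize}
\item[(C3)] If $f\in S$, $\bar f^Y\ne1$ and $v=a\bar f^Xb$ is Lyndon, then $[[v],[afb]]$ is a \emph{multiplication} composition at $w=\bar f^Yv^2$.
\end{itemize}
Up to sign, these are exactly the compositions of \cite[Definition 3.5]{BCC}. A composition at $w$ is \emph{trivial} if it is a $k$-linear combination of elements $\beta[asb]$ with $\beta\in[Y]$, $s\in S$ and $\beta a\bar sb\prec w$. The set $S$ is a \emph{Gr\"obner--Shirshov basis} if all its compositions are trivial.

Call a monomial \emph{reducible} if it equals $\beta a\bar sb$ for some $\beta\in[Y]$, $s\in S$ and $a,b\in X^*$.

\begin{theorem}[Bokut--Chen--Chen]
For a set $S\subset L$ of monic elements, the following are equivalent.
\begin{itemize}
\item[(i)] $S$ is a Gr\"obner--Shirshov basis.
\item[(ii)] If $0\ne f\in\Id(S)$, then $\bar f$ is reducible and $\bar f^X$ is Lyndon.
\item[(iii)] The set $\Irr(S)=\{\beta[v]:\beta\in[Y],\ v\text{ Lyndon},\ \beta v\text{ not reducible}\}$ is a $k$-basis of $L/\Id(S)$.
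\end{itemize}
\end{theorem}

\section{Formal consequences of the relations}

Take a new letter $e_s$ for each $s\in S$, and let $F=k[Y]\langle X\cup\{e_s:s\in S\}\rangle$. Let $\pi\colon F\to A$ be the algebra homomorphism that fixes $A$ and sends $e_s$ to $s$.

The \emph{weight} $\wt\mu$ of a monomial $\mu$ of $F$ is the monomial of $A$ obtained by replacing each $e_s$ by $\bar s$. We say that $p\in F$ has \emph{head} $\mu$ if $p-\mu$ involves only monomials of weight $\prec\wt\mu$. For example, a monic $f\in A$ has head $\bar f$. Suppose that $p,q$ have heads $\mu,\nu$. Since $\prec$ is preserved by multiplication, $pq$ has head $\mu\nu$, and $\pi(p)$ is monic with leading monomial $\wt\mu$.

Let $M\subset F$ be the $k$-span of the elements
\begin{equation}\label{eq:gens}
\beta[e_s,x_1,\dots,x_l]\qquad(\beta\in[Y],\ s\in S,\ l\ge0,\ x_i\in X).
\end{equation}
It is a $k[Y]$-module with $[M,X]\subset M$, so $[M,L]\subset M$ by the Jacobi identity. Hence
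\[
\pi(M)=\Id(S).
\]
The monomials occurring in $M$ have the form $\beta ae_sb$ with $a,b\in X^*$. We call such monomials \emph{marked}. Let $M_{\preceq w}$ and $M_{\prec w}$ consist of the elements of $M$ all of whose monomials have weight $\preceq w$ and $\prec w$, respectively.

\begin{lemma}\label{lem:good}
Suppose that $u_1,\dots,u_n$ and $u_1\cdots u_n$ are Lyndon.
\begin{itemize}
\item[(a)] The sequence $(u_1,\dots,u_n)$ has a good bracketing.
\item[(b)] Let $B$ be any good bracketing of it. If $p_i\in F$ has head $\mu_i$ and $(\wt\mu_i)^X=u_i$ for each $i$, then $B(p_1,\dots,p_n)$ has head $\mu_1\cdots\mu_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $n>1$, then $u_1>u_1\cdots u_n>u_n$, so $u_i>u_{i+1}$ for some $i$. By (W2) we may bracket these two entries into one Lyndon word and use induction on $n$.

(b) Consider a sub-bracket $[p,q]=pq-qp$, where by induction $p,q$ have heads $\mu,\nu$. Then $(\wt\nu\mu)^X$ is a nontrivial rotation of the Lyndon word $(\wt\mu\nu)^X$. So $\wt\nu\mu\prec\wt\mu\nu$, and $[p,q]$ has head $\mu\nu$.
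\end{proof}

In particular, $[v]$ has head $v$. Let $[ae_sb]\in M$ be the special bracketing with $e_s$ in the place of $\bar s^X$. It has head $ae_sb$, and $\pi$ sends it to $[asb]$. Therefore
\begin{equation}\label{eq:triv}
\text{every trivial composition at $w$ lies in }\pi(M_{\prec w}).
\end{equation}

The next lemma is the main step. It makes no assumption on compositions.

\begin{lemma}\label{lem:count}
The space $M_{\preceq w}$ is spanned over $k$ by the elements
\begin{equation}\label{eq:P}
P=\beta\bigl[\,[ae_sb],\underbrace{[v],\dots,[v]}_{n}\,\bigr]
\qquad(\beta\in[Y],\ s\in S,\ n\ge0,\ v=a\bar s^Xb\text{ Lyndon})
\end{equation}
for which $\beta\bar s^Yv^{n+1}\preceq w$.
\end{lemma}

\begin{proof}
\emph{Greatest monomials.} Order the marked monomials first by weight, then by the position of the letter $e_s$ (further left is greater), and then by a fixed total order on $S$. These data determine the monomial, so the order is total. We have
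\[
P=\beta\sum_{j=0}^n(-1)^j\binom nj\,[v]^j\,[ae_sb]\,[v]^{n-j}.
\]
The product $\beta[v]^j[ae_sb][v]^{n-j}$ has head $\beta v^jae_sbv^{n-j}$, of weight $\beta\bar s^Yv^{n+1}$. So the greatest monomial of $P$ is $\beta ae_sbv^n$, with coefficient $1$.

\emph{One element for each word.} Fix $\beta\in[Y]$, $s\in S$ and $c\in X^*$, and put $u=\bar s^X$. The word $uc$ is a rotation of $v^{n+1}$ for some Lyndon word $v$ and some $n\ge0$: take for $v$ the greatest rotation of the shortest word of which $uc$ is a power. Thus $uc$ occurs in $v^{n+2}$, starting within the first copy of $v$. Its prefix $u$ also ends within that copy. Otherwise, by repeated use of (W4), the union of $u$ with the copies of $v$ that it meets would be a Lyndon word $v^j$ with $j\ge2$, which is impossible.

Hence $v=aub$ and $c=bv^na$ for some $a,b$. Let $P_{\beta,s,c}$ be the corresponding element \eqref{eq:P}. Its greatest monomial $\beta ae_sbv^n$ is $\beta$ times a rotation of $e_sc$, and so determines $(\beta,s,c)$. The elements $P_{\beta,s,c}$ therefore have distinct greatest monomials, and are linearly independent.

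\emph{The count.} Fix $\beta$ and $s$, and let $C$ be the finite set of all rearrangements of some word in $X^*$. The corresponding multihomogeneous component of $M$ is spanned by the $|C|$ elements \eqref{eq:gens} with $x_1\cdots x_l\in C$. It contains the $|C|$ independent elements $P_{\beta,s,c}$ with $c\in C$, so these span it. Thus the $P_{\beta,s,c}$ form a basis of $M$.

Since their greatest monomials are distinct, the greatest one involved in a linear combination cannot cancel. So the expansion of an element of $M_{\preceq w}$ uses only basis elements with $\beta\bar s^Yv^{n+1}\preceq w$.
\end{proof}

For example, let $x>z$ be letters, $\bar s^X=xz$ and $C=\{zx,xz\}$. The word $xz\cdot zx$ rotates to the Lyndon word $x\cdot xz\cdot z$ and gives $[x,[e_s,z]]$, a formal normal word. The word $xz\cdot xz$ is a square and gives $[e_s,[x,z]]$, which has the shape of a multiplication composition.

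\section{Proof of the theorem}\label{sec:proof}

\begin{lemma}\label{lem:link}
Assume \textup{(i)}. Let $\mu,\nu$ be marked monomials of the same weight $w$, where $w^X$ is Lyndon. Then there are $p,q\in M$ with heads $\mu,\nu$ such that $\pi(p)=\pi(q)$.
\end{lemma}

\begin{proof}
Write $\mu=\beta ae_fb$ and $\nu=\gamma ce_gd$, so that $w^X=a\bar f^Xb=c\bar g^Xd$. The monomial $\lambda=\lcm(\bar f^Y,\bar g^Y)$ divides $w^Y$. Since $p$ and $q$ can be multiplied by $w^Y/\lambda$ afterwards, we may assume that $\beta=\lambda/\bar f^Y$ and $\gamma=\lambda/\bar g^Y$. There are three cases for the two occurrences in $w^X$. Inside a bracketing, the words $a,d,t,t'$ will stand for the sequences of their letters.

\emph{Case 1: they are as in \textup{(C1)} or \textup{(C2)}.} By \eqref{eq:triv}, the composition \eqref{eq:comp} equals $\pi(r)$ for some $r\in M_{\prec w}$. Take
\[
p=\beta[ae_fb]-r,\qquad q=\gamma[ce_gd].
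\]

\emph{Case 2: they share a position but do not cover $w^X$.} Their union $u$ is Lyndon by (W4). Write $w^X=tut'$, $\mu=t\mu't'$ and $\nu=t\nu't'$. Case 1 applies to $\mu',\nu'$ and gives $p',q'$. Choose a good bracketing $B$ of $(t,u,t')$, and take
\[
p=B(t,p',t'),\qquad q=B(t,q',t').
\]

\emph{Case 3: they are disjoint and $\gcd(\bar f^Y,\bar g^Y)=1$.} By symmetry, assume that $w^X=a\bar f^Xt\bar g^Xd$. Here $\beta=\bar g^Y$ and $\gamma=\bar f^Y$, so $\mu=ae_ft\bar gd$ and $\nu=a\bar fte_gd$. Choose a good bracketing $B$ of $(a,\bar f^X,t,\bar g^X,d)$, and take
\[
p=B(a,e_f,t,g,d),\qquad q=B(a,f,t,e_g,d).
\]

In Cases 2 and 3, Lemma~\ref{lem:good} shows that $B$ exists and that the heads are $\mu,\nu$. We have $p,q\in M$ because $[M,L]\subset M$, and $\pi(p)=\pi(q)$ because $\pi$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}]
Let $0\ne f\in\Id(S)$. Write $f=\pi(m)$ with $m\in M_{\preceq w}$ and $w$ as small as possible. Then $f\notin\pi(M_{\prec w})$.

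Suppose that $w^X$ is not Lyndon. By Lemma~\ref{lem:count}, $m$ is congruent modulo $M_{\prec w}$ to a combination of elements $P$ as in \eqref{eq:P} with $\beta\bar s^Yv^{n+1}=w$. Each has $n\ge1$, since $w^X$ is not Lyndon. For such a $P$, put $g=[asb]$. Then
\[
[g,[v]]=\pi(r)\quad\text{for some } r\in M_{\prec\bar s^Yv^2}.
\]
If $\bar s^Y\ne1$, this is \eqref{eq:triv} for the composition (C3). If $\bar s^Y=1$, then all monomials of $[v]-g$ are $\prec v$, and we take $r=\bigl[[ae_sb],\,[v]-g\bigr]$. It follows that
\[
\pi(P)=\pi\bigl(\beta[\,r,\underbrace{[v],\dots,[v]}_{n-1}\,]\bigr)\in\pi(M_{\prec w}).
\]
Hence $f\in\pi(M_{\prec w})$, a contradiction.

So $w^X$ is Lyndon. Let $\alpha_1\mu_1+\dots+\alpha_l\mu_l$ be the part of $m$ of weight $w$, where $\alpha_i\in k$ and the $\mu_i$ are marked monomials. By Lemma~\ref{lem:link}, there are $p_i,q_i\in M$ with heads $\mu_i,\mu_1$ and $\pi(p_i)=\pi(q_i)$. The element
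\[
m'=m-\sum_i\alpha_i(p_i-q_i)\in M_{\preceq w}
\]
satisfies $\pi(m')=f$, and its part of weight $w$ is $\alpha\mu_1$, where $\alpha=\sum_i\alpha_i$. We have $\alpha\ne0$, since $f\notin\pi(M_{\prec w})$. Therefore $\bar f=\wt\mu_1=w$. This monomial is reducible because $\mu_1$ is marked.
\end{proof}

So far, the classical fact that $\bar f^X$ is Lyndon has been used only for $f\in S$. For $S=X$ it is obvious, and the only compositions are $x-x=0$. The implication just proved therefore gives the fact for every nonzero $f\in\Id(X)=L$.

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(i)}]
Every monomial with Lyndon $X$-part is the leading monomial of an element of $\Irr(S)$ or of an element $\beta[asb]$, and these elements are monic. Subtracting leading terms repeatedly, we can write any nonzero $h\in L$ as
\begin{equation}\label{eq:div}
h=h_0+\sum_i\alpha_i\beta_i[a_is_ib_i],\qquad
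h_0\in\operatorname{span}_k\Irr(S),\quad \beta_ia_i\bar s_ib_i\preceq\bar h .
\end{equation}
The process stops because $\prec$ is a well-order. So $\Irr(S)$ always spans $L/\Id(S)$.

Assume (ii). A nontrivial combination of elements of $\Irr(S)$ is nonzero and its leading monomial is not reducible, so it is not in $\Id(S)$. This proves (iii).

Assume (iii), and let $h\ne0$ be a composition at $w$. In each of (C1)--(C3), $h$ is a difference of two monic elements of $A$ with leading monomial $w$, so $\bar h\prec w$. Also $h\in\Id(S)$, so (iii) forces $h_0=0$ in \eqref{eq:div}. Thus $h$ is trivial, which proves (i).
\end{proof}

\paragraph{Remark.}
The same proof gives slightly more than the theorem of \cite{BCC}. The standard and special bracketings may be replaced by arbitrary good bracketings. The order $\prec$ may be replaced by any well-order on monomials that is preserved by multiplication and makes every Lyndon word greater than its nontrivial rotations. For instance, one may compare the $Y$-parts first.

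\end{document}
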